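\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\Qpbar}{{\overline{\mathbb{Q}}_p}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Algebraic values of $p$-adic abelian integrals and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $p$-adic abelian integrals, with arbitrary $p$-adic
coefficients, can take algebraic values at infinitely many algebraic points of
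a curve. Up to a rational function, they come from an elliptic curve or from
the multiplicative group. We deduce that, for a curve of genus $g$ with
geometrically simple Jacobian of rank less than $g$, the number of algebraic
points of all degrees in the Chabauty locus is bounded in terms of $g$ alone.
We also bound the total contact of the curve with the closure of the
Mordell--Weil group at algebraic points.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we decide when a $p$-adic abelian integral can be algebraic at
infinitely many algebraic points, and we apply the answer to the loci cut out
by Chabauty's method.

Let $C$ be a curve over $\Qbar$ and let $f$ be a $p$-adic primitive of a
differential on $C$. If the differential is defined over $\Qbar$, the values of
$f$ at algebraic points are governed by the $p$-adic analytic subgroup theorem
\cite{matev,fuchs-pham}; see \cite{bsw} for a recent application. The
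differentials of the Chabauty--Coleman method \cite{coleman} do not in general
meet this hypothesis, because their coefficients are minors of a matrix of
$p$-adic logarithms. OpenAI has announced a proof of the $p$-adic Schanuel
conjecture (see \cite[\S1]{bleybel}). That statement concerns the
multiplicative group, does not cover logarithms on abelian varieties, and is
not used here.

We allow arbitrary coefficients in $\Cp$. Nothing can then be said about an
individual value of $f$, since the coefficients can be chosen to prescribe it.
We show that $f$ is nevertheless transcendental at all but finitely many
algebraic points, unless it comes from a group of dimension one. No bound on
the degree of the points is imposed. Section 2 contains the exact statements.

The proof has two parts. The first shows that the algebraic points of a
$p$-adic analytic subgroup form a group of finite rank, modulo an algebraic
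subgroup. This part follows Waldschmidt. The estimate we need is the $p$-adic
counterpart of his complex theorem \cite{waldschmidt-88}, and it is known for
linear groups (see \cite{roy}) and, without derivatives, for simple abelian
varieties \cite{waldschmidt-11}. We prove it for all commutative groups in
Sections 5 to 7, claiming no novelty for the method. The second part, in
Section 4, intersects a curve with this group. The Mordell--Lang theorem does
not suffice here, because differentials of the second kind bring in vector
groups, for which it can fail.

In Section 3 we turn to Chabauty loci. We determine exactly when such a locus
contains infinitely many algebraic points, and we give a bound depending only
on the genus when the Jacobian is simple. We also extend to higher rank a
transversality theorem proved in rank one in \cite{matev}.

One expects more. If the Jacobian has endomorphism ring $\bZ$, the conjectured
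algebraic independence of $p$-adic abelian logarithms would imply that every
algebraic point of the Chabauty locus has a multiple in the Mordell--Weil
group. We do not prove this, and our results bound the number of algebraic
points without locating them.

\section{Notation and Main Results}
We fix embeddings $\Qbar\subset\Qpbar\subset\Cp$, with $\abs{p}=1/p$, and a
branch of the logarithm on $\Qpbar^{\times}$. Algebraic groups and their
algebraic subgroups are always connected, commutative and defined over
$\Qbar$, and we write them additively. The Lie algebra of $G$ is denoted by
$t_G$. The rank of an abelian group $\Gamma$ is $\dim_\bQ\Gamma\otimes\bQ$.

There is a unique homomorphism
\[
\Log\colon G(\Qpbar)\longrightarrow t_G\otimes\Qpbar
\]
which inverts the exponential map near $0$ and is given by the chosen branch on
the maximal torus of $G$. It commutes with homomorphisms of algebraic groups
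(see \cite{zarhin}).

Let $C$ be a smooth irreducible curve over $\Qbar$, not necessarily complete.
An \term{abelian integral} on $C$ is a function on $C(\Qpbar)$ of the form
\[
f=\lambda\circ\Log\circ\,\varphi+b,
\]
where $\varphi\colon C\to G$ is a morphism over $\Qbar$ to an algebraic group,
$\lambda$ is a linear form on $t_G\otimes\Cp$, and $b\in\Cp$. Viewing $\lambda$
as an invariant differential, we have $df=\varphi^*\lambda$. Taking for $G$ a
generalized Jacobian shows that every regular differential on $C\otimes\Cp$
arises in this way.

If $S$ is an elliptic curve in Weierstrass form, we let $\theta_S$ be its
invariant differential and put $\eta_S=x\theta_S$. If $S=\Gm$, we put
$\theta_S=dx/x$ and $\eta_S=0$.

\begin{thm}\label{main}
Let $f$ be an abelian integral on $C$, and let $E\subset\Cp$ be a
$\Qbar$-vector space of finite dimension. Assume that $f(P)\in E$ for
infinitely many $P\in C(\Qbar)$. Then there is a non-constant rational map
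$\psi$ over $\Qbar$ from $C$ to a group $S$, which is $\Gm$ or an elliptic
curve, such that
\begin{equation}\label{shape}
df=a\,\psi^*\theta_S+e_0\,\psi^*\eta_S+\sum_{i\geq1} e_i\,dR_i
\end{equation}
with $a\in\Cp$, $e_i\in E$ and $R_i\in\Qbar(C)$.
\end{thm}

\begin{rem}
The case $E=\Qbar$ concerns algebraic values. The case $E=0$ says that $f$ has
finitely many algebraic zeros unless $df=a\psi^*\theta_S$. The exceptions are
necessary: $\theta_S$ has a primitive which vanishes at the torsion points of
$S$, and $\eta_S$ has one which is algebraic at the non-zero torsion points.
\end{rem}

For simple Jacobians the bound is uniform. Simplicity is always meant over
$\Qbar$.

\begin{thm}\label{uniform}
For all $g\geq2$ and $s\geq0$ there is a number $c(g,s)$ with the following
property. Let $C$ be a complete curve of genus $g$ with simple Jacobian $J$,
let $P_0\in C(\Qbar)$, let $\lambda$ be a non-zero linear form on
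$t_J\otimes\Cp$, and let $E\subset\Cp$ be a $\Qbar$-vector space of dimension
$s$. Then
\[
\#\{P\in C(\Qbar)\colon \lambda(\Log[P-P_0])\in E\}\leq c(g,s).
\]
\end{thm}

Both theorems rest on the next estimate. We call a subgroup of $G(\Qbar)$
\term{bounded} if it lies in a compact subgroup of $G(L)$ for some finite
extension $L$ of $\bQ_p$.

\begin{thm}\label{estimate}
Let $G$ be an algebraic group of dimension $n$, and let
$H\subset t_G\otimes\Cp$ be a subspace of dimension $d<n$. Let
$\Gamma\subset G(\Qbar)$ be a bounded finitely generated group with
$\Log\Gamma\subset H$, and let $V\subset t_G$ be a $\Qbar$-subspace contained
in $H$. Then there is an algebraic subgroup $B\neq G$ such that
\[
(n-d)\rank\frac{\Gamma}{\Gamma\cap B}+2n\dim\frac{V}{V\cap t_B}
\leq 2d\dim G/B .
\]
\end{thm}

\section{Algebraic points in Chabauty loci}
Let $C$ be a complete curve of genus $g\geq2$ with Jacobian $J$, and let
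$P_0\in C(\Qbar)$. Let $\Gamma\subset J(\Qbar)$ be a finitely generated group,
for example the Mordell--Weil group over a number field. Let $W$ be the
$\Cp$-span of $\Log\Gamma$ and put $d=\dim W$, so that $d\leq\rank\Gamma$. The
\term{Chabauty locus} is
\[
Z=\{P\in C(\Qpbar)\colon \Log[P-P_0]\in W\}.
\]
We assume throughout this section that $d<g$. Chabauty's argument shows that
$Z$ has finitely many points over each finite extension of $\bQ_p$. The
following theorem treats all number fields at once.

\begin{thm}\label{chabauty}
The set $Z\cap C(\Qbar)$ is infinite if and only if $W=t_B\otimes\Cp$ for an
abelian subvariety $B\subset J$ of dimension $g-1$. If $J$ is simple, this set
has at most $c(g,0)$ elements.
\end{thm}

\begin{proof}
If $W=t_B\otimes\Cp$ with $\dim B=g-1$, then $Z$ contains every point whose
image in the elliptic curve $J/B$ is torsion.

Otherwise $W$ lies in a hyperplane $\ker\lambda$ which is not of this form.
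Indeed, if $d=g-1$ we take $W$ itself. If $d<g-1$, then uncountably many
hyperplanes contain $W$, while $J$ has countably many abelian subvarieties.
The integral $f(P)=\lambda(\Log[P-P_0])$ vanishes on $Z$. If it had infinitely
many algebraic zeros, Theorem~\ref{main} would give $df=a\psi^*\theta_S$. Since
$df$ is regular and non-zero, $S$ would be an elliptic curve. Then $\lambda$
would be proportional to the differential of the homomorphism $J\to S$ induced
by $\psi$, contrary to its choice.

The last assertion is Theorem~\ref{uniform} with $E=0$.
\end{proof}

Let $W^\perp\subset H^0(C,\Omega^1)\otimes\Cp$ be the space of differentials
annihilating $W$. Its base divisor records where $C$ is tangent to translates
of the analytic subgroup with Lie algebra $W$, and to what order. Linear
algebra and Clifford's theorem bound the degree of this divisor by $2d$, as in
\cite{stoll}. For the algebraic part of the divisor we can nearly halve this
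when $d$ is small compared with $g$.

\begin{thm}\label{contact}
Assume that $J$ is simple. Let $\Delta$ be an effective divisor on $C$, defined
over $\Qbar$, with $W^\perp\subset H^0(C,\Omega^1(-\Delta))\otimes\Cp$. Then
\[
\deg\Delta\leq2\left\lfloor\frac{d(g+d)}{2g}\right\rfloor\leq d+\frac{d^2}{g}.
\]
\end{thm}

\begin{proof}
Let $V\subset t_J$ be the annihilator of $H^0(C,\Omega^1(-\Delta))$ and put
$w=\dim V$. By assumption $V\subset W$. The group $\Gamma$ is bounded because
$J$ is complete. We apply Theorem~\ref{estimate} with $H=W$. As $J$ is simple,
we have $B=0$, and therefore
\[
(g-d)d+2gw\leq(g-d)\rank\Gamma+2gw\leq2dg.
\]
Thus $w\leq d(g+d)/2g$. The Riemann--Roch theorem gives
$h^0(\Delta)=\deg\Delta+1-w$. Since $W^\perp\neq0$, the divisor $\Delta$ is
special, so Clifford's theorem gives $h^0(\Delta)\leq1+\frac12\deg\Delta$.
Hence $\deg\Delta\leq2w$.
\end{proof}

For $d=1$ we obtain $\Delta=0$, which is the transversality statement of
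\cite{matev} for a geometrically simple Jacobian.

\section{Reduction to Theorem~\ref{estimate}}
In this section we assume Theorem~\ref{estimate} and deduce
Theorems~\ref{main} and~\ref{uniform}. We call a subspace
$H\subset t_G\otimes\Cp$ \term{reduced} if it contains $t_B$ for no algebraic
subgroup $B\neq0$. We put
\[
\Gamma_H=\{\gamma\in G(\Qbar)\colon\Log\gamma\in H\}.
\]

\begin{lemma}\label{rank}
Let $G$ have dimension $n$, maximal vector subgroup $U$, and maximal torus of
dimension $t$. If $H$ is reduced, then $\Gamma_H\cap U=0$ and
\[
\rank\Gamma_H\leq2n(n-1)+t.
\]
\end{lemma}

\begin{proof}
For a non-zero $u\in U(\Qbar)$, the vector $\Log u$ spans the Lie algebra of
the line through $u$. Hence $u\notin\Gamma_H$.

We next show, by induction on $n$, that a bounded finitely generated group
$\Gamma\subset\Gamma_H$ has rank at most $2n(n-1)$. The case $n=0$ is trivial.
If $n>0$, then $\dim H\leq n-1$, and Theorem~\ref{estimate} with $V=0$ gives a
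subgroup $B$ of dimension $m<n$ such that
\[
\rank\Gamma/(\Gamma\cap B)\leq2(n-1)(n-m).
\]
The subspace $H\cap(t_B\otimes\Cp)$ is reduced, so $\Gamma\cap B$ has rank at
most $2m(m-1)\leq2(n-1)m$. Adding the two bounds proves the claim.

Finally, let $\Gamma\subset\Gamma_H$ be any finitely generated group. Choose a
finite extension $L$ of $\bQ_p$ over which $\Gamma$ is defined and the maximal
torus $G_{\mathrm{tor}}$ splits. Let $G(L)^*$ be the union of the compact
subgroups of $G(L)$. It is an open subgroup containing $U(L)$ and
$G_{\mathrm{tor}}(\cO_L)$. Its image in the compact group of $L$-points of the
maximal abelian quotient of $G$ is open, and so has finite index. Therefore
$G(L)^*+G_{\mathrm{tor}}(L)$ has finite index in $G(L)$, and $G(L)/G(L)^*$ has
rank at most $t$. The group $\Gamma\cap G(L)^*$ is finitely generated, hence
bounded. Thus $\rank\Gamma\leq2n(n-1)+t$.
\end{proof}

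We shall use the following three results, each over $\Qbar$.
\begin{enumerate}
\item[(ML)] An irreducible curve in a semi-abelian variety which contains
infinitely many points of a group of finite rank is a translate of an algebraic
subgroup \cite{mcquillan}.
\item[(MM)] The torsion points on a closed subvariety $Y$ of any commutative
algebraic group lie in finitely many translates of algebraic subgroups
contained in $Y$ \cite{hindry}.
\item[(UML)] For $g\geq2$ there is a constant $c_g$ such that a curve of genus
$g$, embedded in its Jacobian by means of any base point, contains at most
$c_g^{1+\rho}$ points of any group of rank $\rho$ \cite{dgh,kuhne}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $e_1,\dots,e_s$ be a basis of $E$. Put $G=J\times\Ga^s$ and $n=g+s$, and
let $H$ be the kernel of the linear form
$(z,u)\mapsto\lambda(z)-\sum e_iu_i$. Every algebraic subgroup of $G$ is the
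product of an abelian subvariety of $J$ and a subspace of $\Ga^s$. Since $J$ is
simple, $\lambda\neq0$ and the $e_i$ are linearly independent over $\Qbar$, the
space $H$ is reduced. By Lemma~\ref{rank}, the projection of $\Gamma_H$ to $J$
has rank at most $2n(n-1)$. It contains $[P-P_0]$ for each of the points being
counted, so (UML) gives the result.
\end{proof}

For Theorem~\ref{main} we need to extend (ML) to arbitrary groups. Some
hypothesis is necessary: the diagonal of $\Gm\times\Ga$ contains infinitely
many points of $2^\bZ\times\bZ$. Lemma~\ref{rank} supplies a suitable one.
Finitely generated subgroups of vector extensions are studied in \cite{ghsz},
where integral points are also used.

\begin{prop}\label{curves}
Let $G$ be an algebraic group with maximal vector subgroup $U$, and let
$\Gamma\subset G(\Qbar)$ be a group of finite rank with $\Gamma\cap U=0$. Let
$X\subset G$ be a closed irreducible curve through $0$ such that
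$X\cap\Gamma$ is infinite. Then $X$ is an algebraic subgroup, and it is $\Gm$
or an elliptic curve.
\end{prop}

\begin{proof}
We may replace $G$ by the algebraic subgroup generated by $X$. The projection
$\pi\colon G\to S=G/U$ is injective on $\Gamma$ and on the torsion of $G$. By
(ML), the closure of $\pi(X)$ is a subgroup of dimension one. It generates $S$,
so $S$ is $\Gm$ or an elliptic curve. If $U=0$ we are done. We assume that
$U\neq0$ and show that $X\cap\Gamma$ is finite.

Choose a finitely generated group $\Gamma_0\subset\Gamma$ such that
$\Gamma/\Gamma_0$ is torsion, and a number field $K$ over which $G$, $X$, $\pi$
and the points of $\Gamma_0$ are defined. The conjugates over $K$ of a point
$x\in X\cap\Gamma$ lie on $X$ and differ from $x$ by torsion points.

\emph{Step 1. The points of $X\cap\Gamma$ have bounded degree.}
Suppose first that there is a non-zero homomorphism $\alpha\colon G\to\Ga$. The
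group $\alpha(\Gamma)$ has finite rank, so it lies in a number field. Since
$\alpha$ is not constant on $X$, the claim follows.

Suppose now that there is no such homomorphism. Then $S$ is an elliptic curve
and $G$ is its universal vector extension, of dimension $2$. Let
$Y\subset G^2$ be the closure of the image of the Faltings--Zhang map
\[
X^3\to G^2,\qquad(x_0,x_1,x_2)\mapsto(x_1-x_0,\,x_2-x_0).
\]
We have $\dim Y\leq3$, so $Y\neq G^2$. No proper algebraic subgroup $B$ of
$G^2$ maps onto $S^2$, because $G^2/B$ would then be a non-zero vector group.
By (MM), the torsion points of $Y$ therefore map into a proper closed subset
$Y'\subset S^2$. Choose $k$ such that $Y'$ contains at most $k$ of the curves
$\{z\}\times S$ and meets each of the others in at most $k$ points.

Let $x\in X\cap\Gamma$, and let $\Xi$ be the set of points $\pi(x'-x)$, where
$x'$ runs over the conjugates of $x$. Then $\Xi\times\Xi\subset Y'$, which
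forces $\#\Xi\leq k$. As $\pi$ is injective on torsion, $x$ has at most $k$
conjugates.

\emph{Step 2. The set $X\cap\Gamma$ lies in a finitely generated group.}
Let $x\in X\cap\Gamma$ have degree $m$ over $K$. The sum of its conjugates lies
in $G(K)$ and differs from $mx$ by a torsion point of degree at most $m$. There
are finitely many torsion points of bounded degree. By Step 1 there is thus an
integer $M\geq1$ such that $X\cap\Gamma$ lies in
\[
\Gamma_1=\{\gamma\in\Gamma\colon M\gamma\in G(K)\}.
\]
The group $\Gamma\cap G(K)$ embeds in $S(K)$. If $S$ is an elliptic curve, it
is finitely generated by the Mordell--Weil theorem. If $S=\Gm$, it is finitely
generated because its image consists of units outside a finite set of places
determined by $\Gamma_0$. Hence $\Gamma_1$ is finitely generated.

\emph{Step 3. The set $X\cap\Gamma_1$ is finite.}
Let $S$ be an elliptic curve. A complete curve generates an abelian variety, so
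$X$ is affine. Its geometric genus is positive, since it dominates $S$. The
group $G$ extends to a group scheme over the integers of some number field,
with finitely many primes inverted, in such a way that the generators of
$\Gamma_1$ are integral. All points of $X\cap\Gamma_1$ are then integral points
of $X$, and they are finite in number by Siegel's theorem.

Let $S=\Gm$, so that $G=\Gm\times U$. Choose a non-zero homomorphism
$\alpha\colon G\to\Ga$ and a norm $\lVert\cdot\rVert$ on
$\Gamma_1\otimes\mathbb{R}$, and let $h$ be the logarithmic Weil height. Since
$\pi$ is injective on $\Gamma_1$, there is a constant $c$ such that
\[
\lVert\gamma\rVert\leq c\,h(\pi(\gamma)),\qquad
h(\alpha(\gamma))\leq c\log(2+\lVert\gamma\rVert)
\qquad(\gamma\in\Gamma_1).
\]
The functions $\pi$ and $\alpha$ are non-constant on the curve $X$, so after
enlarging $c$ we also have $h(\pi(x))\leq c(1+h(\alpha(x)))$ on $X(\Qbar)$.
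Together these inequalities bound $\lVert x\rVert$ on $X\cap\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $P_0\in C(\Qbar)$ with $f(P_0)\in E$. After subtracting $f(P_0)$ and
translating $\varphi$, we may assume that $\varphi(P_0)=0$ and
$f=\lambda\circ\Log\circ\,\varphi$.

Let $e_1,\dots,e_s$ be a basis of $E$. We replace $G$ by $G\times\Ga^s$, the
map $\varphi$ by $(\varphi,0)$, and $\lambda$ by
$(z,u)\mapsto\lambda(z)+\sum e_iu_i$. We then divide by the largest algebraic
subgroup on whose Lie algebra $\lambda$ vanishes. Neither operation changes
$f$. Now $H=\ker\lambda$ is reduced, and the image $U_0$ of $\Ga^s$ is a vector
group whose algebraic points are mapped onto $E$ by $\lambda\circ\Log$.
Consequently, for $P\in C(\Qbar)$,
\[
f(P)\in E\iff\varphi(P)\in\Gamma_H+U_0(\Qbar).
\]

Let $\psi\colon C\to G/U_0$ be induced by $\varphi$. If $\psi$ is constant,
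then $\varphi(C)\subset U_0$, so $f$ is an $E$-linear combination of rational
functions. In this case \eqref{shape} holds with $a=0$ for any non-constant
rational map to $\Gm$.

Suppose that $\psi$ is not constant. By Lemma~\ref{rank}, the image of
$\Gamma_H$ in $G/U_0$ has finite rank and meets the maximal vector subgroup
$U/U_0$ trivially. Proposition~\ref{curves} shows that the closure of $\psi(C)$
is a subgroup $S$, which is $\Gm$ or an elliptic curve. Thus $\varphi(C)$ lies
in an extension $G_1$ of $S$ by $U_0$. Since $\lambda(t_{U_0})=E$, the
restriction of $\lambda$ to $t_{G_1}$ is the sum of a $\Cp$-multiple of
$\theta_S$ and an $E$-linear combination of invariant differentials defined
over $\Qbar$.

The group $G_1$ is the product of a vector group with either $S$ or, in the
elliptic case, its universal vector extension. Its invariant differentials over
$\Qbar$ are therefore $\Qbar$-linear combinations of $\theta_S$, $\eta_S$ and
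differentials of functions which are regular above $S\setminus\{0\}$. Pulling
back by $\varphi$ gives \eqref{shape}.
\end{proof}

\section{Preliminaries}
It remains to prove Theorem~\ref{estimate}, whose notation we now use. If
$d=0$, then $V=0$ and $\Gamma$ is finite, and we can take $B=0$. We assume from
now on that $d\geq1$.

We fix an embedding $G\subset\bP^N$ as in \cite{serre}, with coordinates
$X_0,\dots,X_N$ chosen so that $X_0$ does not vanish at $0$. Let $h$ be the
absolute logarithmic height on $\bP^N$. We use the following estimate from
\cite[Proposition 5]{serre}.

\begin{lemma}\label{heights}
For $\gamma_1,\dots,\gamma_r\in G(\Qbar)$ there is a constant $c$ such that
$h(\sum s_i\gamma_i)\leq c(1+\max\abs{s_i})^2$ for all $(s_i)\in\bZ^r$.
\end{lemma}

Let $G_0\subset G\cap\{X_0\neq0\}$ be an affine open neighbourhood of $0$. We
choose generators $f_1,\dots,f_m$ of its coordinate ring, with $f_i=X_i/X_0$
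for $i\leq N$. Let $\partial_1,\dots,\partial_w$ be a basis of $V$, viewed as
invariant derivations. There are polynomials $Q_{ij}$ such that
\begin{equation}\label{derivation}
\partial_jf_i=Q_{ij}(f_1,\dots,f_m).
\end{equation}
By quasi-compactness there is a finite list of tuples $(A_0,\dots,A_N)$ of
bihomogeneous forms such that, for each $\gamma\in G(\Qbar)$, one of them
represents the addition of $G$ on a Zariski neighbourhood of $(\gamma,0)$. Let
$K$ be a number field over which these data and the points of $\Gamma$ are
defined, and let $L$ be its closure in $\Qpbar$.

We identify $t_G\otimes L$ with $L^n$ by means of a basis of sufficiently small
vectors. Then $\exp$ is an isomorphism from $\cO_L^n$ onto an open subgroup of
$G(L)$ contained in $G_0(L)$, and each $f_i\circ\exp$ is a power series whose
coefficients tend to $0$. Replacing $\Gamma$ by a subgroup of finite index does
not affect the ranks in the theorem. As $\Gamma$ is bounded, we may therefore
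assume that $\Gamma\subset\exp(p\cO_L^n)$. Let $\gamma_1,\dots,\gamma_r$
generate $\Gamma$.

The $L$-span of $\Log\Gamma$ and the $\partial_j$ has dimension at most $d$. We
choose a $d$-dimensional subspace $H_L\subset L^n$ containing it, and a basis
$v_1,\dots,v_d$ of the $\cO_L$-module $H_L\cap\cO_L^n$. Put
\[
\varepsilon(y)=\exp(y_1v_1+\dots+y_dv_d),\qquad y\in\cO_L^d .
\]
Then $\Gamma\subset\varepsilon(p\cO_L^d)$, and each $\partial_j$ corresponds
under $\varepsilon$ to an $L$-linear combination of the operators
$\partial/\partial y_i$.

Finally, we state Philippon's zero estimate \cite{philippon}. A form $P$ of
degree $D$ has \term{order greater than $T$ along $V$} at a point
$\gamma\in G_0$ if $\partial(P/X_0^D)(\gamma)=0$ for every monomial $\partial$
of degree at most $T$ in $\partial_1,\dots,\partial_w$. For $V=0$ this just
means that $P(\gamma)=0$.

\begin{thm}\label{zero}
There is a constant $c$, depending only on $G$ and its embedding, with the
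following property. Let $\Sigma\subset\Gamma$ be a finite set containing $0$,
and let $D,T\geq1$. Suppose that a form of degree $D$, not identically zero on
$G$, has order greater than $nT$ along $V$ at every sum of $n$ elements of
$\Sigma$. Then there is an algebraic subgroup $B\neq G$ such that
\[
T^{\dim V/(V\cap t_B)}\cdot\#\bigl((\Sigma+B)/B\bigr)\leq cD^{\dim G/B}.
\]
\end{thm}

\section{Proof of Theorem~\ref{estimate}}
We fix a real number $\nu>2d/(n-d)$. For a large integer $M$ we put
\[
D=\lfloor M^\nu\rfloor,\qquad T=DM^2,\qquad R=\lfloor T(\log M)^2\rfloor .
\]
From now on $c$ stands for positive constants independent of $M$, not
necessarily the same at each occurrence. The proof is a comparison of the next
three propositions, which are established in Section 7.

\begin{prop}[Auxiliary polynomial]\label{auxiliary}
For large $M$ there is a form $P\in\bZ[X_0,\dots,X_N]$ of degree $D$, not
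identically zero on $G$, with coefficients in $[-e^T,e^T]$, such that the
series
\[
F=(P/X_0^D)\circ\varepsilon=\sum_\kappa F_\kappa y^\kappa
\]
satisfies $\abs{F_\kappa}\leq p^{-R}$ for all $\kappa$ of total degree less
than $R$.
\end{prop}

We fix such a form $P$. In the next two statements, $\partial$ is a monomial of
degree at most $nT$ in $\partial_1,\dots,\partial_w$, the point
$\gamma=\sum s_i\gamma_i$ has $0\leq s_i\leq nM$, and
\[
\xi=\partial(P/X_0^D)(\gamma)\in K.
\]

\begin{prop}[Upper bound]\label{upper}
We have $\abs{\xi}\leq e^{cT}p^{-R}$.
\end{prop}

\begin{prop}[Lower bound]\label{lower}
Suppose that $\xi\neq0$, and that no monomial of smaller degree than $\partial$
gives a non-zero value at $\gamma$. Then $\abs{\xi}\geq e^{-cT\log M}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{estimate}]
For large $M$ the two bounds are incompatible. Hence $P$ has order greater than
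$nT$ along $V$ at every point $\sum s_i\gamma_i$ with $0\leq s_i\leq nM$. We
apply Theorem~\ref{zero} to
$\Sigma=\{\sum s_i\gamma_i\colon0\leq s_i\leq M\}$ and obtain a subgroup
$B\neq G$. Put
\[
\rho=\rank\Gamma/(\Gamma\cap B),\qquad\tau=\dim V/(V\cap t_B),\qquad
\delta=\dim G/B .
\]
Some $\rho$ of the $\gamma_i$ are independent modulo $B$, so $\Sigma$ meets at
least $M^\rho$ cosets of $B$. Therefore
\[
T^\tau M^\rho\leq cD^\delta .
\]
There are finitely many possible triples $(\rho,\tau,\delta)$. One of them
occurs for arbitrarily large $M$, and it satisfies
\[
\rho+(\nu+2)\tau\leq\nu\delta .
\]
We now let $\nu$ decrease to $2d/(n-d)$ along a sequence for which this triple
is constant. In the limit we obtain $(n-d)\rho+2n\tau\leq2d\delta$, as
required.
\end{proof}

\section{Proofs of the three propositions}
\subsection{The auxiliary polynomial}
\begin{proof}[Proof of Proposition~\ref{auxiliary}]
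Since $G$ has dimension $n$, we can choose at least $D^n/c$ monomials of degree
$D$ which are linearly independent on $G$. Consider their linear combinations
with integer coefficients in $[0,e^T]$. There are at least $e^{TD^n/c}$ of
them.

The series $f_i\circ\varepsilon$ have bounded coefficients. For every form of
degree $D$ with integer coefficients we therefore have
\begin{equation}\label{gauss}
F_\kappa\in L,\qquad\abs{F_\kappa}\leq e^{cD}\quad\text{for all }\kappa .
\end{equation}
As $D\leq R$, each $F_\kappa$ takes at most $e^{cR}$ values modulo
$p^R\cO_L$. There are at most $R^d$ indices $\kappa$ of total degree less than
$R$. By the box principle, two of our combinations agree modulo $p^R$ in all
these coefficients as soon as
\[
TD^n>cR^{d+1}.
\]
This holds for large $M$, because
$R^{d+1}\leq TM^{(\nu+2)d}(\log M)^{2d+2}$ and $\nu n>(\nu+2)d$. We take for
$P$ the difference of the two combinations.
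\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition~\ref{upper}]
For a power series in $y$ with bounded coefficients, put
\[
\Bigl\lVert\sum a_\kappa y^\kappa\Bigr\rVert
=\sup_\kappa\abs{a_\kappa}\,p^{-(\kappa_1+\dots+\kappa_d)}.
\]
This norm bounds the values of the series on $p\cO_L^d$.
Proposition~\ref{auxiliary} controls the terms of $F$ of degree less than $R$,
and \eqref{gauss} controls the others. Hence
$\lVert F\rVert\leq e^{cD}p^{-R}$. Each operator $\partial/\partial y_i$
increases the norm by a factor of at most $p$, so each $\partial_j$ increases
it by a bounded factor. Since $\partial$ has degree at most $nT$ and
$\gamma\in\varepsilon(p\cO_L^d)$, the bound follows.
\end{proof}

\subsection{The lower bound}
We use the standard device of differentiating the addition law at the origin
(see \cite{waldschmidt-88,matev}). It prevents the order of the derivative from
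multiplying the height of $\gamma$.

\begin{proof}[Proof of Proposition~\ref{lower}]
Put $x=(1,f_1(\gamma),\dots,f_N(\gamma))$. Choose from our finite list a tuple
$(A_0,\dots,A_N)$ which represents the addition near $(\gamma,0)$, and define
regular functions on $G_0$ by
\[
g_i=A_i(x;1,f_1,\dots,f_N).
\]
Then $g_0(0)\neq0$, because $X_0$ does not vanish at $\gamma$. For $z$ near $0$
we have
\[
(P/X_0^D)(\gamma+z)=g_0(z)^{-D}P(g_0,\dots,g_N)(z).
\]
The derivations are invariant, and all derivatives of lower order vanish at
$\gamma$. Leibniz's rule therefore gives
\[
\xi=g_0(0)^{-D}\,\bigl(\partial P(g_0,\dots,g_N)\bigr)(0).
\]

We compute the last factor by applying \eqref{derivation} repeatedly, treating
the coordinates of $x$ as constants. The result is
$\Phi(x;f_1(0),\dots,f_m(0))$, where $\Phi$ is a polynomial over $K$ of degree
at most $cD$ in the first set of variables and at most $cT$ in the second. Each
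of the at most $nT$ differentiations multiplies a common denominator of the
coefficients by a fixed integer. At each archimedean place it multiplies the
sum of their absolute values by at most $cT$. So the coefficients of $\Phi$
have a common denominator at most $e^{cT}$ and conjugates of absolute value at
most $e^{cT\log T}$.

The numbers $f_i(0)$ are fixed, and $h(g_0(0))\leq c(1+h(\gamma))$.
Lemma~\ref{heights} gives $h(\gamma)\leq cM^2$. It follows that
\[
h(\xi)\leq cT\log T+cD\,h(\gamma)\leq cT\log M .
\]
Since $\xi\neq0$, Liouville's inequality
$\log\abs{\xi}\geq-[K:\bQ]\,h(\xi)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bleybel} A. Bleybel, \emph{Varying-prime rigidity for $p$-adic
exponentials and abelian formal groups}, arXiv:2612.39936.

\bibitem{bsw} A. Burungale, C. Skinner and X. Wan, \emph{A refined
non-vanishing of the $p$-adic logarithm of a rational point on an abelian
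variety}, arXiv:2603.20886.

\bibitem{coleman} R. Coleman, \emph{Effective Chabauty}, Duke Math. J.
\textbf{52} (1985), 765--770.

\bibitem{dgh} V. Dimitrov, Z. Gao and P. Habegger, \emph{Uniformity in
Mordell--Lang for curves}, Ann. of Math. \textbf{194} (2021), 237--298.

\bibitem{fuchs-pham} C. Fuchs and D. H. Pham, \emph{The $p$-adic analytic
subgroup theorem revisited}, $p$-Adic Numbers Ultrametric Anal. Appl.
\textbf{7} (2015), 143--156.

\bibitem{ghsz} D. Ghioca, F. Hu, T. Scanlon and U. Zannier, \emph{A variant of
the Mordell--Lang conjecture}, Math. Res. Lett. \textbf{26} (2019), 1383--1392.

\bibitem{hindry} M. Hindry, \emph{Autour d'une conjecture de Serge Lang},
Invent. Math. \textbf{94} (1988), 575--603.

\bibitem{kuhne} L. K\"uhne, \emph{Equidistribution in families of abelian
varieties and uniformity}, arXiv:2101.10272.

\bibitem{matev} T. Matev, \emph{The $p$-adic analytic subgroup theorem and
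applications}, arXiv preprint, 2010.

\bibitem{mcquillan} M. McQuillan, \emph{Division points on semi-abelian
varieties}, Invent. Math. \textbf{120} (1995), 143--159.

\bibitem{philippon} P. Philippon, \emph{Lemmes de z\'eros dans les groupes
alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986),
355--383.

\bibitem{roy} D. Roy, \emph{Matrices whose coefficients are linear forms in
logarithms}, J. Number Theory \textbf{41} (1992), 22--47.

\bibitem{serre} J.-P. Serre, \emph{Quelques propri\'et\'es des groupes
alg\'ebriques commutatifs}, Ast\'erisque \textbf{69--70} (1979), 191--202.

\bibitem{stoll} M. Stoll, \emph{Independence of rational points on twists of a
given curve}, Compos. Math. \textbf{142} (2006), 1201--1214.

\bibitem{waldschmidt-88} M. Waldschmidt, \emph{On the transcendence method of
Gel'fond and Schneider in several variables}, New Advances in Transcendence
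Theory, Cambridge Univ. Press, 1988, 375--398.

\bibitem{waldschmidt-11} M. Waldschmidt, \emph{On the $p$-adic closure of a
subgroup of rational points on an Abelian variety}, Afr. Mat. \textbf{22}
(2011), 79--89.

\bibitem{zarhin} Yu. Zarhin, \emph{$p$-adic abelian integrals and commutative
Lie groups}, J. Math. Sci. \textbf{81} (1996), 2744--2750.
\end{thebibliography}

\end{document}
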